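\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\medskip}
\newcommand{\st}{\leq_{\normalfont\text{st}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sharp conditions for stochastic monotonicity\\ in time-varying queues with balking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Customers arrive at a single server according to an inhomogeneous Poisson process, and they balk when the workload exceeds their patience. Service and patience times may be dependent. Bodas and Jacobovic bounded the workload functionals of a busy period by those of a queue with a larger constant arrival rate, and conjectured the same ordering for any two rates $\lambda_1(\cdot)\leq\lambda_2(\cdot)$. We disprove this conjecture and find the condition which replaces it: from the moment that the rates first differ, a \emph{nondecreasing} function should lie between them. Under this condition, one coupling orders all non-negative Borel workload functionals of a finite busy period, even for state-dependent rates. Conversely, the condition is necessary for the lengths of the busy periods to be ordered for all initial workloads, service-patience laws and common multiples of the rates. For two distinct rates with a common period no multiples are needed: the ordering holds if and only if a constant lies between them. When service and patience are independent, a \emph{nonincreasing} separating function orders the cumulative costs over every time horizon, which yields a steady-state bound with the optimal constant one.
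\end{abstract}

\section{Introduction}
When customers can balk, an additional arrival has two effects. It brings work, and it may deter a later customer who would have brought more. It is therefore not clear that a higher arrival rate produces a more congested queue. The present work determines when it does in the following model, taken from the work by Bodas and Jacobovic \cite{BJ}.

Let $\mathcal{L}$ be the set of probability laws on $(0,\infty)\times(0,\infty]$. A \emph{rate} is a locally integrable Borel function $\lambda:[0,\infty)\to[0,\infty)$. We write $\Lambda(t)\equiv\int_0^t\lambda(r)\dd r$, and similarly $\Lambda_i$ for $\lambda_i$.

\begin{definition}\label{def: model}
Fix $x>0$, a rate $\lambda$ and $\Psi\in\mathcal{L}$. The $\mathrm{M}_t/\mathrm{G}(\Psi)/1+\mathrm{H}(\Psi)$ queue is specified as follows:
\begin{enumerate}
\item One server works at unit speed, in order of arrival, starting from workload $x$.
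\item Arrivals form a Poisson process with rate $\lambda(\cdot)$. They carry iid marks $(S,Y)$ with law $\Psi$, independent of the arrival epochs.
\item Let $W_\lambda(\cdot)$ be the right-continuous workload process. A customer who arrives at time $t$ adds $S$ to the workload if $Y\geq W_\lambda(t-)$, and is lost otherwise.
\end{enumerate}
\end{definition}
We say that $\Psi$ has a \emph{product-form} if the service time $S$ and the patience time $Y$ are independent.

\subsection{Description of the problem}
Let $\tau_\lambda\equiv\tau_\lambda(x;\Psi)$ be the first time that $W_\lambda$ equals zero, and let $N_\lambda^*(\cdot)$ count the customers who join. For a Borel function $g:[0,\infty)\to[0,\infty)$ put
\[
A_\lambda(g)\equiv\int_0^{\tau_\lambda}g\circ W_\lambda(t)\dd t\,,\qquad
A^*_\lambda(g)\equiv\int_0^{\tau_\lambda}g\circ W_\lambda(t-)\dd N^*_\lambda(t)\,.
\]
These variables take values in $[0,\infty]$, and $\st$ denotes the usual stochastic order. Theorems 1 and 2 in \cite{BJ} assert that
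\begin{equation}\label{eq: order}
A_{\lambda_1}(g)\st A_{\lambda_2}(g)\qquad\text{and}\qquad A^*_{\lambda_1}(g)\st A^*_{\lambda_2}(g)
\end{equation}
when $\lambda_1\leq\lambda_2$, the rate $\lambda_2\equiv\lambda_h$ is \emph{constant} and $g$ is lower semi-continuous. Conjecture 1 in \cite{BJ} is that the first inequality holds for any two rates $\lambda_1\leq\lambda_2$. The next example shows that the conjecture fails for every locally integrable $g$ which is not zero a.e.

\begin{example}\label{ex: counter}\normalfont
Put $\Gamma(w)\equiv\int_0^wg(u)\dd u$. Choose $L$ with $\Gamma(L)>0$, and then $\alpha>0$ with $2\Gamma(4\alpha)<\Gamma(L)$. In particular, $L>4\alpha$. Let $x=2\alpha$, let $(S,Y)$ equal $(2\alpha,2\alpha)$ or $(L,\alpha)$ with equal probabilities, and take
\[
\lambda_1=\alpha^{-1}\one_{[\alpha,2\alpha)}\ \leq\ \lambda_2=\alpha^{-1}\one_{[0,2\alpha)}\,.
\]
Once a customer joins, the workload exceeds $2\alpha$ until the arrivals stop, so at most one customer joins. If he is of the second type, then $A_{\lambda_i}(g)\geq\Gamma(L)$. In all other cases $A_{\lambda_i}(g)\leq2\Gamma(4\alpha)$. Only the first type is willing to join before time $\alpha$, and hence
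\[
\PP\{A_{\lambda_1}(g)\geq\Gamma(L)\}=\frac{1-e^{-1}}{2}>e^{-1/2}\,\frac{1-e^{-1}}{2}=\PP\{A_{\lambda_2}(g)\geq\Gamma(L)\}\,.
\]
\end{example}
The problem is thus to find the pairs of rates for which \eqref{eq: order} does hold.

\subsection{Main results}
\begin{definition}\label{def: separated}
A pair of rates $(\lambda_1,\lambda_2)$ is \emph{separated} if there are $t_0\in[0,\infty]$ and a nondecreasing function $m:(t_0,\infty)\to[0,\infty)$ such that
\[
\lambda_1=\lambda_2\ \text{ a.e.\ on }[0,t_0)\,,\qquad \lambda_1\leq m\leq\lambda_2\ \text{ a.e.\ on }(t_0,\infty)\,.
\]
\end{definition}
The setting of \cite{BJ} corresponds to $t_0=0$ and $m=\lambda_2\equiv\lambda_h$.

\begin{theorem}\label{thm: sufficient}
Let $(\lambda_1,\lambda_2)$ be separated, $x>0$ and $\Psi\in\mathcal{L}$. The two queues can be coupled so that, almost surely, $\tau_{\lambda_1}\leq\tau_{\lambda_2}$ and, on $\{\tau_{\lambda_2}<\infty\}$,
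\[
A_{\lambda_1}(g)\leq A_{\lambda_2}(g)\ \text{ and }\ A^*_{\lambda_1}(g)\leq A^*_{\lambda_2}(g)\ \text{ for all Borel }g\geq0\text{ simultaneously.}
\]
In particular, \eqref{eq: order} holds for every Borel $g\geq0$ if $\tau_{\lambda_2}<\infty$ a.s. If $\lambda_2$ is bounded, then \eqref{eq: order} holds for every nondecreasing $g\geq0$ without this finiteness assumption.
\end{theorem}

\begin{remark}\normalfont
For general $g$ the finiteness assumption cannot be dropped, and it is needed in Theorem 1 of \cite{BJ} as well. Take $x=2$, $(S,Y)=(1,\infty)$, $\lambda_1\equiv0$, $\lambda_2\equiv2$ and the lower semi-continuous function $g=\one_{[0,1)}$. Then $A_{\lambda_1}(g)=1$. With positive probability $W_{\lambda_2}$ never falls below $1$, and then $A_{\lambda_2}(g)=0$.
\end{remark}

Separation is necessary already for the single function $g\equiv1$. Write
\[
\lambda_1\preceq\lambda_2\quad\text{if}\quad\tau_{\lambda_1}(x;\Psi)\st\tau_{\lambda_2}(x;\Psi)\ \text{ for all }x>0,\ \Psi\in\mathcal{L}\,.
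\]

\begin{theorem}\label{thm: necessary}
\begin{enumerate}
\item[\normalfont(i)] Two rates satisfy $c\lambda_1\preceq c\lambda_2$ for every $c>0$ if and only if $(\lambda_1,\lambda_2)$ is separated.
\item[\normalfont(ii)] For a rate $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\mu\preceq\lambda$ for every rate $\mu\leq\lambda$.
\item $\lambda\preceq\mu$ for every rate $\mu\geq\lambda$.
\item $\lambda$ is a.e.\ equal to a nondecreasing function.
\end{enumerate}
\end{enumerate}
\end{theorem}
Thus the nondecreasing rates are exactly those which can take the place of the constant $\lambda_h$. The multiples $c$ cannot be omitted from part (i), as shown in Section \ref{subsec: single pair}, but they can for periodic rates (Theorem \ref{thm: periodic}).

For product-form laws the comparison extends beyond the busy period. Here the separating function is monotone in the opposite direction.

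\begin{theorem}\label{thm: product}
\begin{enumerate}
\item[\normalfont(i)] Let $\Psi$ have a product-form, let $x>0$, and assume that $\lambda_1\leq m\leq\lambda_2$ a.e.\ for a nonincreasing function $m$. The two queues can be coupled so that, almost surely, for all $t\geq0$ and all nondecreasing $g\geq0$,
\begin{align}
\int_0^tg\circ W_{\lambda_1}(r)\dd r&\leq\int_0^tg\circ W_{\lambda_2}(r)\dd r\,,\label{eq: horizon}\\
\int_0^tg\circ W_{\lambda_1}(r-)\dd N^*_{\lambda_1}(r)&\leq\int_0^tg\circ W_{\lambda_2}(r-)\dd N^*_{\lambda_2}(r)\,.\label{eq: horizon star}
\end{align}
\item[\normalfont(ii)] Let $g\geq0$ be continuous. Then $A_{\lambda_1}(g)\st A_{\lambda_2}(g)$ for all $x>0$, all rates $\lambda_1\leq\lambda_2$ and all product-form $\Psi$ if and only if $g$ is nondecreasing.
\end{enumerate}
\end{theorem}
The ``if'' half of part (ii) is not new. It follows from the busy-period comparison by Jacobovic and Stiebel \cite{JS}, and we include its short proof for completeness.

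\subsection{The ideas behind the proofs}
Theorem \ref{thm: sufficient} is a special case of a result about controlled arrivals. Let $\mathcal{E}\equiv(0,\infty)\times(0,\infty]\times[0,\infty)$ and $\nu\equiv\Psi\otimes\text{Leb}$. Let $\Pi$ be a Poisson random measure on $(0,\infty)\times\mathcal{E}$ with intensity $\dd t\,\nu(\dd z)$. A point $(t,z)$ with $z=(\sigma,y,v)$ represents a potential customer with arrival epoch $t$, service time $\sigma$, patience time $y$ and label $v$. Let $\Pi_{<t}$ be the restriction of $\Pi$ to times before $t$, and let $\xi$ be a random element independent of $\Pi$.

\begin{definition}
A \emph{gate} is a measurable $\{0,1\}$-valued function $\chi(t,z,\xi,\Pi_{<t})$. A point of $\Pi$ \emph{passes} the gate if $\chi=1$ there. We require that a.s.\ only finitely many points pass in each bounded time interval. In the queue with gate $\chi$, a customer joins if and only if he passes and $y\geq W(t-)$.
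\end{definition}
The gate $\one_{\{v<\lambda(t)\}}$ gives the queue of Definition \ref{def: model}. If a customer joins at time $T$, his \emph{excursion} is the part of the workload path from $T$ until the first return to the level $W(T-)$.

\begin{proposition}\label{prop: gates}
Let $t_0\in[0,\infty]$ and let $m:(t_0,\infty)\to[0,\infty)$ be nondecreasing. Assume that, for all values of their arguments, two gates satisfy
\[
\chi_1=\chi_2\ \text{ when }t\leq t_0\,,\qquad\chi_1\leq\one_{\{v<m(t)\}}\leq\chi_2\ \text{ when }t>t_0\,.
\]
Denote the workloads and the emptying times of the two queues, both started from $x$, by $W_i$ and $\tau_i$. There is a coupling in which, a.s.\ on $\{\tau_2<\infty\}$, the path of $W_1$ on $[0,\tau_1]$ is obtained from the path of $W_2$ on $[0,\tau_2]$ by deleting finitely many disjoint excursions and closing the gaps.
\end{proposition}

In this coupling the queues are compared at equal workloads but at different times. When the second queue takes a customer whom the first does not, the clock of the first is stopped until that customer's excursion ends. The first clock therefore lags behind the second, which is why $m$ should be nondecreasing.

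The converse statements use the same lag. Infinitely patient customers postpone the end of the busy period from a time $s$ to a time $t$, and they do so more often under the larger rate. Very impatient customers with long services then test the arrival rate at the moment when the queue is about to empty. If that rate is lower at $t$ than at $s$, the postponement helps the queue to avoid them.

\subsection{Periodic rates and applications}
\begin{theorem}\label{thm: periodic}
Let $\lambda_1$ and $\lambda_2$ be rates with a common period $\kappa>0$ which are not a.e.\ equal. Then
\[
\lambda_1\preceq\lambda_2\quad\Longleftrightarrow\quad\operatorname{ess\,sup}\lambda_1\leq\operatorname{ess\,inf}\lambda_2\,.
\]
\end{theorem}
For example, if $b>0$, then $1+\sin t\preceq1+b+\sin t$ holds exactly when $b\geq2$.

\medskip\noindent\textbf{Application 1 (state-dependent rates):} Section 6.2 of \cite{BJ} asks whether \eqref{eq: order} survives when the smaller rate is bounded by $\lambda_h$ but depends on the workload or on the queue length. Such a rate is a measurable function of $t$ and $\Pi_{<t}$, so it defines a gate $\chi_1\leq\one_{\{v<\lambda_h\}}$. Proposition \ref{prop: gates} and the argument of Section \ref{subsec: proof sufficient} then give all conclusions of Theorem \ref{thm: sufficient} with $\lambda_2\equiv\lambda_h$. The same is true for admission rules which inspect the service and patience times.

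\medskip\noindent\textbf{Application 2 (steady-state bounds):} Let $\Psi$ have a product-form and let $\lambda\leq\lambda_h$. Assume that the time-averaged laws $t^{-1}\int_0^t\PP\{W(r)\in\cdot\}\dd r$ of both queues converge weakly, to the laws of $W_\lambda(\infty)$ and $W_{\lambda_h}(\infty)$. By \eqref{eq: horizon} these laws are stochastically ordered for every $t$, and hence so are their limits:
\[
\EE g\left[W_\lambda(\infty)\right]\leq\EE g\left[W_{\lambda_h}(\infty)\right]\quad\text{for every nondecreasing }g\geq0\,.
\]
For $\kappa$-periodic rates, Section 6.3 of \cite{BJ} proposes a bound of this kind with a factor larger than $e^{\lambda_h\kappa}$ and asks for tighter ones. For product-form $\Psi$ and nondecreasing $g$ the factor can thus be replaced by one, which is attained when $\lambda\equiv\lambda_h$.

\begin{remark}\normalfont
Theorem \ref{thm: product}(i) fails without independence, even for constant $\lambda_2$. In Example \ref{ex: counter} take $\alpha=1$ and $L=5$, and replace $\lambda_2$ by the constant $1$. The workload exceeds $4$ during $[0,2]$ exactly when a customer of the second type joins by time $2$, and this is more likely under $\lambda_1$.
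\end{remark}

\subsection{Related literature}
\textbf{Queues with impatient customers:} For constant rates and product-form laws, stability was studied by Baccelli, Boyer and H\'ebuterne \cite{BBH}, and the busy period by Boxma, Perry, Stadje and Zacks \cite{BPSZ}. The closest work to ours is by Bodas and Jacobovic \cite{BJ}. The idea of matching customers by the workload which they find, and of discarding the excursions of unmatched customers, comes from their induction over preemptive last-come, first-served queues with finite waiting rooms. They also remark that their proof adapts to a constant $\lambda_1$.

\medskip\noindent\textbf{Stochastic comparisons:} Jacobovic and Stiebel \cite{JS} showed by counterexamples that admission control need not reduce the workload trajectory in the pointwise stochastic order. They also proved that it does so during the initial busy period when customer types and service times are independent. Our Theorems \ref{thm: sufficient}, \ref{thm: necessary} and \ref{thm: periodic} concern arbitrary dependence, and Theorem \ref{thm: product}(i) continues past the initial busy period. The proof of Theorem \ref{thm: product} assigns service times in order of joining. This is a classical device for queues with losses; see the work by Sonderman \cite{Sonderman}, and the counterexamples by Whitt \cite{Whitt} for its limits. Monotonicity results for multi-server queues with impatience were obtained by Bhattacharya and Ephremides \cite{BE}.

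\medskip\noindent\textbf{Point process tools:} Gates are a form of the thinning construction by Lewis and Shedler \cite{LS} and of the Poisson embedding used by Br\'emaud and Massouli\'e \cite{BM}. For the exponential martingale used below, see the book by Br\'emaud \cite{Bremaud}. Deleting excursions by a time change is also how random trees are pruned in the work by Abraham, Delmas and Voisin \cite{ADV}.

\subsection{Organization of the work}
Sections \ref{sec: sufficient}--\ref{sec: periodic} contain the proofs of Theorems \ref{thm: sufficient}--\ref{thm: periodic}, in this order. Section \ref{sec: discussion} describes two limits of the results and the questions which they leave open.

\section{Proof of Theorem \ref{thm: sufficient}}\label{sec: sufficient}
\subsection{Proof of Proposition \ref{prop: gates}}
Construct the second queue from $(\xi,\Pi)$, and let $(\mathcal{F}_t)$ be the usual augmentation of the filtration generated by $\xi$ and by $\Pi$ up to time $t$. Let $T_1<T_2<\cdots$ be the joining epochs of this queue and let $z_n=(\sigma_n,y_n,v_n)$ be the corresponding marks. Put
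\[
R_n\equiv\inf\{t>T_n;\,W_2(t)=W_2(T_n-)\}\,.
\]
An interval with an infinite endpoint is understood to be open at that end.

\subsubsection*{The clock of the first queue:}
We define sets $B_0\supseteq B_1\supseteq\cdots$ and clocks $C_n(t)\equiv\text{Leb}(B_n\cap(0,t])$, starting from $B_0\equiv(0,\tau_2]$. If $T_n\notin B_{n-1}$, put $B_n\equiv B_{n-1}$. Otherwise, let $\Pi^n$ consist of the points $(C_{n-1}(t),z)$, where $(t,z)$ runs over the points of $\Pi$ with $t\in B_{n-1}\cap(0,T_n)$, and evaluate
\[
\chi_1\left(C_{n-1}(T_n),z_n,\xi,\Pi^n\right).
\]
If the value is $1$, call the customer \emph{retained} and put $B_n\equiv B_{n-1}$. If it is $0$, call him \emph{rejected} and put $B_n\equiv B_{n-1}\setminus(T_n,R_n]$. Finally, let
\[
B\equiv\bigcap_nB_n\,,\qquad C(t)\equiv\text{Leb}(B\cap(0,t])\,,\qquad\zeta\equiv\text{Leb}(B)\,.
\]
Note that $B$ and $B_{n-1}$ agree on $(0,T_n]$. The $n$'th decision is $\mathcal{F}_{T_n}$-measurable, so $\one_B$ is adapted and left-continuous, and hence predictable. The set $B$ is a locally finite union of left-open, right-closed intervals. Therefore $C$ is strictly increasing on $B$, and it maps Lebesgue measure on $B$ to Lebesgue measure on $(0,\zeta]$.

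\subsubsection*{The input of the first queue:}
Let $\Pi'$ be a copy of $\Pi$ independent of $(\xi,\Pi)$. Let $\widetilde\Pi$ consist of the points $(C(t),z)$, for all points $(t,z)$ of $\Pi$ with $t\in B$, together with the points of $\Pi'$ at times after $\zeta$. We claim that $(\xi,\widetilde\Pi)$ has the same law as $(\xi,\Pi)$.

Take a bounded measurable $f\geq0$ on $[0,\infty)\times\mathcal{E}$ which vanishes outside $\{t\leq k,\,v\leq k\}$ for some $k$, and put
\[
q(r)\equiv\int_{\mathcal{E}}\left(1-e^{-f(r,z)}\right)\nu(\dd z)\,,\qquad h(t,z)\equiv\one_B(t)f(C(t),z)\,.
\]
The function $h$ is predictable, and $\int_0^t\int_{\mathcal{E}}(1-e^{-h})\dd\nu\,\dd r=\int_0^{C(t)}q(r)\dd r$. Thus
\[
M_t\equiv\exp\left\{-\int_{(0,t]\times\mathcal{E}}h\,\dd\Pi+\int_0^{C(t)}q(r)\dd r\right\}
\]
is the stochastic exponential of the integral of $e^{-h}-1$ against the compensated Poisson measure, and so it is a local martingale. It is bounded by $e^{k^2}$, which gives $\EE[M_\infty|\xi]=1$. Integrating out $\Pi'$ yields
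\[
\EE\left[e^{-\int f\dd\widetilde\Pi}\,\Big|\,\xi,\Pi\right]=\exp\left\{-\int h\,\dd\Pi-\int_\zeta^\infty q(r)\dd r\right\}=M_\infty\, e^{-\int_0^\infty q(r)\dd r}\,.
\]
Hence the conditional Laplace functional of $\widetilde\Pi$ given $\xi$ is the Laplace functional of $\Pi$, and the claim follows. We construct the first queue from $(\xi,\widetilde\Pi)$ and the gate $\chi_1$.

\subsubsection*{Identification of the path:}
The epoch of a rejected customer belongs to $B$, so the excursions of the rejected customers are disjoint. Delete them from the path of $W_2$ on $[0,\tau_2]$ and call the result $\widetilde W$. Since a completed excursion ends at the level from which it began,
\[
\widetilde W(r)=x-r+\sum_{n\text{ retained}}\sigma_n\one_{\{C(T_n)\leq r\}}\,,\quad r\in[0,\zeta]\,,
\]
and $\widetilde W(C(t)-)=W_2(t-)$ for every $t\in B$. Also $\widetilde W>0$ on $[0,\zeta)$. If $\tau_2<\infty$, then all deleted excursions end by time $\tau_2$, and $\widetilde W(\zeta)=0$.

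Let $(t,z)$ be a point of $\Pi$ with $t\in B$. We show that it is a retained customer if and only if
\begin{equation}\label{eq: rule}
\text{the point }(C(t),z)\text{ of }\widetilde\Pi\text{ passes }\chi_1\quad\text{and}\quad y\geq\widetilde W(C(t)-)\,.
\end{equation}
For $T_n\in B$ we have $\Pi^n=\widetilde\Pi_{<C(T_n)}$. Hence a customer who joins the second queue at a time in $B$ is retained exactly when \eqref{eq: rule} holds. It remains to check that \eqref{eq: rule} forces the customer to join the second queue. As $y\geq W_2(t-)$, it suffices to show that he passes $\chi_2$.

Up to and including the first rejection, the two gates receive the same arguments. Therefore no rejection occurs by time $t_0$, and the case $t\leq t_0$ follows from $\chi_1=\chi_2$. If $t>t_0$, then $t_0<C(t)\leq t$, and \eqref{eq: rule} gives
\[
v<m(C(t))\leq m(t)\,.
\]
Thus the customer passes $\chi_2$.

Condition \eqref{eq: rule} is the joining rule of the first queue. By induction over the points of $\widetilde\Pi$ which pass $\chi_1$, we get $W_1=\widetilde W$ on $[0,\zeta]$. If $\tau_2<\infty$, it follows that $\tau_1=\zeta$. $\blacksquare$

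\subsection{Proof of Theorem \ref{thm: sufficient} (continuation)}\label{subsec: proof sufficient}
After changing the rates on a null set, Proposition \ref{prop: gates} applies to $\chi_i=\one_{\{v<\lambda_i(t)\}}$. On $\{\tau_2<\infty\}$ we have $\tau_1=\zeta\leq\tau_2$ and, for every Borel $g\geq0$,
\[
A_{\lambda_1}(g)=\int_Bg\circ W_2(t)\dd t\leq A_{\lambda_2}(g)\,,\qquad
A^*_{\lambda_1}(g)=\sum_{n\text{ retained}}g\circ W_2(T_n-)\leq A^*_{\lambda_2}(g)\,.
\]
On $\{\tau_2=\infty\}$ the inequality $\tau_1\leq\tau_2$ is trivial.

For the last assertion, assume that $\lambda_2\leq\beta<\infty$. The queue empties if nobody arrives during $(n,n+W_2(n)]$, so $\PP\{\tau_2<\infty|\mathcal{F}_n\}\geq e^{-\beta W_2(n)}$. By L\'evy's zero-one law, $W_2(n)\to\infty$ a.s.\ on $\{\tau_2=\infty\}$. On that event, $W_2(t)\geq W_2(\lfloor t\rfloor)-1\to\infty$ and infinitely many customers join. Hence $A_{\lambda_2}(g)=A^*_{\lambda_2}(g)=\infty$ there for every nondecreasing $g\geq0$ which is not identically zero, and \eqref{eq: order} follows. $\blacksquare$

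\section{Proof of Theorem \ref{thm: necessary}}\label{sec: necessary}
Separation is preserved when both rates are multiplied by $c$. Thus the ``if'' half of part (i), and the implications from (c) to (a) and (b), follow from Theorem \ref{thm: sufficient}. For the converses, recall that $\tau_\lambda$ equals $x$ plus the service times of all customers who join during the busy period. We need two lemmas.

\begin{lemma}\label{lemma: pointwise}
If $\lambda_1\preceq\lambda_2$, then $\lambda_1\leq\lambda_2$ at every common Lebesgue point in $(0,\infty)$, and hence a.e.
\end{lemma}
\begin{proof}
If $(S,Y)=(1,\eta)$ with $0<\eta<x$, then $\PP\{\tau_{\lambda_i}\leq x\}=\exp\{-\int_{x-\eta}^x\lambda_i(r)\dd r\}$. Hence $\int_{x-\eta}^x\lambda_1(r)\dd r\leq\int_{x-\eta}^x\lambda_2(r)\dd r$. Divide by $\eta$ and let $\eta\downarrow0$.
\end{proof}

The second lemma describes a queue which detects whether its arrival rate exceeds a threshold $\theta>0$. Fix $K>0$ and $\ell\geq0$. The initial workload and all patience times equal $K$. \emph{Short} customers, with service time $1/\theta$, arrive at rate $\ell$. \emph{Long} customers arrive independently at rate $\ell/K^2$. Stop when the queue empties or a long customer joins, and let $\phi_K(\ell)$ be the probability of the first outcome. The stopping time is a.s.\ finite, since before it the workload is at most $K+1/\theta$, and a gap of this length between arrivals empties the queue.

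\begin{lemma}\label{lemma: threshold}
As $K\to\infty$, $\phi_K(\ell)\to1$ if $\ell<\theta$, and $\phi_K(\ell)\to0$ if $\ell>\theta$.
\end{lemma}
\begin{proof}
Let $\ell<\theta$. With short customers only, the emptying time is at most that of the same queue without balking, whose mean is $K/(1-\ell/\theta)$. The probability that a long customer arrives before this time is at most $\ell K^{-1}/(1-\ell/\theta)$, which tends to zero.

Let $\ell>\theta$. A \emph{trial} starts at level $K$. It ends when the queue empties, a long customer joins, or a short customer takes the workload above $K$. In the last case nobody joins until the workload returns to $K$, and then an independent trial starts. Hence $\phi_K(\ell)=p_0/(p_0+p_1)$, where $p_0$ and $p_1$ are the probabilities of the first two endings.

Nobody balks during a trial, so the workload is $X(u)=K-u+N(u)/\theta$, with $N$ a Poisson process of rate $\ell$. Since $\ell>\theta$, there is $\gamma>0$ with $\ell(1-e^{-\gamma/\theta})=\gamma$. Then $e^{-\gamma X(u)}$ is a martingale, and the maximal inequality gives $p_0\leq e^{-\gamma K}$. The second ending occurs if the first arrival is long and comes before time $K$, so $p_1\geq(1-e^{-\ell K})/(1+K^2)$. Thus $p_0/p_1\to0$.
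\end{proof}

\subsection{Proof of part (i)}
Assume that $c\lambda_1\preceq c\lambda_2$ for every $c>0$. By Lemma \ref{lemma: pointwise}, $\Lambda_2-\Lambda_1$ is nondecreasing. Put $t_0\equiv\inf\{t;\,\Lambda_2(t)>\Lambda_1(t)\}$, so that $\lambda_1=\lambda_2$ a.e.\ on $[0,t_0)$. Let $D$ be the set of common Lebesgue points in $(t_0,\infty)$. It suffices to prove that
\begin{equation}\label{eq: two times}
\lambda_1(s)\leq\lambda_2(t)\quad\text{for all }s<t\text{ in }D\,.
\end{equation}
Indeed, $m(t)\equiv\sup\{\lambda_1(s);\,s\in D,\,s\leq t\}$ is then finite and nondecreasing, and $\lambda_1\leq m\leq\lambda_2$ on $D$.

Suppose that \eqref{eq: two times} fails for some $s<t$. Put $d\equiv t-s$ and choose $\theta$ with
\begin{equation}\label{eq: theta}
\lambda_1(t)\leq\lambda_2(t)<\theta<\lambda_1(s)\leq\lambda_2(s)\,.
\end{equation}
Let $x=s$. For $\varepsilon,K,\eta>0$, feed queue $i$ with three independent Poisson streams:
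\begin{center}
\begin{tabular}{lccc}
type & rate & service time & patience time\\\hline
patient & $\varepsilon\lambda_i(\cdot)$ & $d$ & $\infty$\\
short & $\eta^{-1}\lambda_i(\cdot)$ & $\eta/\theta$ & $K\eta$\\
long & $\eta^{-1}K^{-2}\lambda_i(\cdot)$ & $2d$ & $K\eta$
\end{tabular}
\end{center}
This is the queue with rate $c\lambda_i$, where $c=\varepsilon+\eta^{-1}(1+K^{-2})$, and with a three-point law $\Psi$ which does not depend on $i$. We claim that
\begin{equation}\label{eq: limit}
\lim_{\eta\downarrow0}\PP\left\{\tau_{c\lambda_i}\leq t+\tfrac d2\right\}=e^{-\varepsilon\Lambda_i(s)}\phi_K(\lambda_i(s))+\varepsilon\Lambda_i(s)e^{-\varepsilon\Lambda_i(t)}\phi_K(\lambda_i(t))\,.
\end{equation}

To prove this, condition on the patient stream. Its law does not depend on $\eta$, and it a.s.\ has no point at $s$ or $t$. If it has no point in $[0,s]$, put $r\equiv s$. If it has exactly one point in $[0,s]$ and none in $(s,t]$, put $r\equiv t$. The probabilities of these two cases are the coefficients of $\phi_K$ in \eqref{eq: limit}. In the remaining case at least two patient customers join during the busy period, so $\tau_{c\lambda_i}\geq s+2d>t+d/2$.

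In the first two cases, for all small $\eta$, the workload first reaches $K\eta$ at time $r-K\eta$, and no short or long customer joins earlier. Restart the clock at that instant, and measure time and work in units of $\eta$. At the new time $u$, the short and long streams have rates
\[
\lambda_i\left(r+\eta(u-K)\right)\qquad\text{and}\qquad K^{-2}\lambda_i\left(r+\eta(u-K)\right).
\]
Fix $b>0$. As $r$ is a Lebesgue point, these rates converge in $L^1[0,b]$ to the constant rates of Lemma \ref{lemma: threshold} with $\ell=\lambda_i(r)$. The streams can therefore be coupled with the streams of that lemma so that they coincide on $[0,b]$ with probability tending to one. For small $\eta$, no patient customer arrives in this window.

The experiment of the lemma stops in finite time, so we may let $\eta\downarrow0$ and then $b\to\infty$. With probability tending to $\phi_K(\lambda_i(r))$, the queue empties before time $r+d/2$. With probability tending to $1-\phi_K(\lambda_i(r))$, a long customer joins first, and then $\tau_{c\lambda_i}\geq s+2d$. Bounded convergence now gives \eqref{eq: limit}.

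By assumption, the limit \eqref{eq: limit} for $i=2$ is at most the limit for $i=1$. Let $K\to\infty$. Lemma \ref{lemma: threshold} and \eqref{eq: theta} yield
\[
\Lambda_2(s)e^{-\varepsilon\Lambda_2(t)}\leq\Lambda_1(s)e^{-\varepsilon\Lambda_1(t)}\,.
\]
Letting $\varepsilon\downarrow0$ gives $\Lambda_2(s)\leq\Lambda_1(s)$, which contradicts $s>t_0$. $\blacksquare$

\subsection{Proof of part (ii)}
Assume that (c) fails. Then $\lambda$ has Lebesgue points $0<s<t$ with $\lambda(s)>\lambda(t)$, and in particular $\Lambda(s)>0$. Put $d\equiv t-s$. Choose $0<\eta<\min\{s,d\}$ so small that $\Lambda(s-\eta)>0$ and
\[
a\equiv\int_{s-\eta}^s\lambda(r)\dd r\ >\ b\equiv\int_{t-\eta}^t\lambda(r)\dd r\,.
\]
Let $x=s$. Let $(S,Y)$ equal $(d,\infty)$ with probability $\varepsilon$, and $(2d,\eta)$ otherwise. Consider any rate $\mu$ which agrees with $\lambda$ on $(s-\eta,\infty)$, and put $Q\equiv\int_0^{s-\eta}\mu(r)\dd r$.

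The event $\{\tau_\mu\leq t\}$ occurs exactly when, during the busy period, nobody joins or only one customer joins and he is of the first type. We split it into three parts:
\begin{enumerate}
\item Nobody joins. This has probability $e^{-\varepsilon Q-a}$.
\item The single customer arrives by time $s-\eta$. This has probability $\varepsilon Qe^{-\varepsilon Q-\varepsilon k-b}$, where $k\equiv\Lambda(t-\eta)-\Lambda(s-\eta)$.
\item He arrives during $(s-\eta,s]$. This has probability $e^{-\varepsilon Q}p_\varepsilon$, where $p_\varepsilon\in[0,\varepsilon a]$ does not depend on $\mu$.
\end{enumerate}
Adding these up, we get
\[
\PP\{\tau_\mu\leq t\}=e^{-a}+p_\varepsilon+\varepsilon Q\left(e^{-b}-e^{-a}\right)+O(\varepsilon^2)\quad\text{as }\varepsilon\downarrow0\,.
\]
Since $e^{-b}>e^{-a}$, of two such rates the one with the larger $Q$ is strictly more likely to empty the queue by time $t$, once $\varepsilon$ is small. Comparing $\lambda$ with $\lambda\one_{(s-\eta,\infty)}$ shows that (a) fails. Comparing $\lambda$ with $\lambda+\one_{[0,s-\eta]}$ shows that (b) fails. $\blacksquare$

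\section{Proof of Theorem \ref{thm: product}}\label{sec: product}
Put $\overline H(u)\equiv\PP\{Y\geq u\}$ for $u\in\mathbb{R}$. When $\Psi$ has a product-form, customers join with intensity $\lambda(t)\overline H(W_\lambda(t-))$, and each of them brings a service time independent of his joining epoch and of the past. Hence the queue can be built from iid service times $S_1,S_2,\ldots$ and independent iid standard exponential variables $E_1,E_2,\ldots$ as follows. Start from $T_0\equiv0$ and $V_0\equiv Z_0\equiv x$, and put
\begin{gather}
T_n\equiv\inf\left\{t\geq T_{n-1};\,\int_{T_{n-1}}^t\lambda(r)\overline H(V_{n-1}-r)\dd r\geq E_n\right\},\nonumber\\
U_n\equiv V_{n-1}-T_n\,,\qquad Z_n\equiv U_n^++S_n\,,\qquad V_n\equiv V_{n-1}+U_n^-+S_n\,,\label{eq: recursion}
\end{gather}
where $u^\pm\equiv\max\{\pm u,0\}$. The recursion stops if $T_n=\infty$. Here $T_n$ is the $n$'th joining epoch, $U_n^+$ and $Z_n$ are the workloads just before and after it, and $V_n=T_n+Z_n$. The substitution $w=V_{n-1}-r$ gives
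\begin{equation}\label{eq: level}
U_n=\sup\left\{u\leq Z_{n-1};\,\int_u^{Z_{n-1}}\lambda(V_{n-1}-w)\overline H(w)\dd w\geq E_n\right\}.
\end{equation}
We use the same $(S_n,E_n)_{n\geq1}$ for both queues and distinguish the queues by superscripts.

\subsection{Proof of part (i)}
We show by induction that whenever $T_n^1<\infty$,
\begin{equation}\label{eq: induction}
U_n^1\leq U_n^2\,,\qquad T_n^1\geq T_n^2\,,\qquad Z_n^1\leq Z_n^2\,,\qquad V_n^1\geq V_n^2\,.
\end{equation}
The last two relations hold for $n=0$. Assume them for $n-1$. Since $m$ is nonincreasing, for a.e.\ $w\leq Z_{n-1}^1$,
\[
\lambda_1(V^1_{n-1}-w)\leq m(V^1_{n-1}-w)\leq m(V^2_{n-1}-w)\leq\lambda_2(V^2_{n-1}-w)\,.
\]
Every $u$ in the set \eqref{eq: level} of the first queue therefore belongs to that of the second. Thus $U_n^1\leq U_n^2$, and the other three relations follow from \eqref{eq: recursion}.

The two sides of \eqref{eq: horizon star} are $\sum_ng((U_n^i)^+)\one_{\{T_n^i\leq t\}}$ for $i=1,2$, so \eqref{eq: induction} proves this inequality.

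For \eqref{eq: horizon}, fix $z\geq0$ and consider the input and the output of the work above level $z$:
\begin{align*}
I_i(t)&\equiv(x-z)^++\sum_{n\geq1:\,T_n^i\leq t}\left[\left((U_n^i)^++S_n-z\right)^+-\left((U_n^i)^+-z\right)^+\right],\\
O_i(t)&\equiv\int_0^t\one_{\{W_{\lambda_i}(r)>z\}}\dd r\,.
\end{align*}
Then $(W_{\lambda_i}-z)^+=I_i-O_i$. Each summand is non-negative and nondecreasing in $U_n^i$, so \eqref{eq: induction} gives $I_1\leq I_2$.

Suppose that $O_1(t)>O_2(t)$, and let $t'$ be the last time before $t$ at which these continuous functions are equal. On $(t',t]$ we have $I_2\geq I_1\geq O_1>O_2$, so $W_{\lambda_2}>z$ there. Hence $O_2(t)-O_2(t')=t-t'\geq O_1(t)-O_1(t')$, a contradiction.

This proves \eqref{eq: horizon} for $g=\one_{(z,\infty)}$. It also holds for $g=\one_{[z,\infty)}$: the case $z=0$ is trivial, and the workload spends zero time at each positive level. For a general nondecreasing $g\geq0$, integrate using $g=\int_0^\infty\one_{\{g>u\}}\dd u$. $\blacksquare$

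\subsection{Proof of part (ii)}
Let $\lambda_1\leq\lambda_2$. For the indices $n$ such that $T_n^1$ lies in the initial busy period of the first queue, the induction above works with the stronger relation $V_n^1=V_n^2$. Indeed, if $V_{n-1}^1=V_{n-1}^2$, the integrands in \eqref{eq: level} are ordered without the help of $m$. Then $U_n^2\geq U_n^1\geq0$, so $V_n^1=V_n^2$. Hence, for $t\leq\tau_{\lambda_1}$,
\[
W_{\lambda_1}(t)=x-t+\sum_{n\geq1}S_n\one_{\{T_n^1\leq t\}}\leq x-t+\sum_{n\geq1}S_n\one_{\{T_n^2\leq t\}}\leq W_{\lambda_2}(t)\,.
\]
It follows that $\tau_{\lambda_1}\leq\tau_{\lambda_2}$ and that $A_{\lambda_1}(g)\leq A_{\lambda_2}(g)$ for nondecreasing $g\geq0$.

Conversely, let $g$ be continuous and not nondecreasing, so that $g(a)>g(b)$ for some $0<a<b$. For $L>1$ and $n\in\mathbb{N}$, take
\[
x=a\,,\quad(S,Y)=(1/n,\infty)\,,\quad\lambda_1=n\one_{[0,L]}\,,\quad\lambda_2=\lambda_1+n(b-a)\one_{[0,1]}\,.
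\]
By the law of large numbers, the two workloads converge as $n\to\infty$, uniformly on $[0,L]$ in probability, to $a$ and to $a+(b-a)\min\{t,1\}$. There are no arrivals after time $L$. With $\Gamma(w)=\int_0^wg(u)\dd u$, we get the limits in probability
\[
A_{\lambda_1}(g)\to Lg(a)+\Gamma(a)\,,\qquad A_{\lambda_2}(g)\to\frac{\Gamma(b)-\Gamma(a)}{b-a}+(L-1)g(b)+\Gamma(b)\,.
\]
For large $L$ the first limit is strictly larger, so the stochastic inequality fails for large $n$. $\blacksquare$

\section{Proof of Theorem \ref{thm: periodic}}\label{sec: periodic}
If a constant lies between the rates, then Theorem \ref{thm: sufficient} applies. Conversely, assume that $\lambda_1\preceq\lambda_2$, and extend the rates periodically to $\mathbb{R}$. They are not a.e.\ equal, so by Lemma \ref{lemma: pointwise} their means $\bar\lambda_i\equiv\Lambda_i(\kappa)/\kappa$ satisfy $\bar\lambda_1<\bar\lambda_2$. We use this gap to make the two queues approach zero at any two prescribed phases.

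Fix $t_1<t_2$ and $\eta>0$. For large $n$, put
\[
b_i\equiv\frac{(t_2-t_1)\bar\lambda_i}{\bar\lambda_2-\bar\lambda_1}\,,\qquad
\delta_n\equiv\frac{2(t_2-t_1)}{n\kappa(\bar\lambda_2-\bar\lambda_1)}\,,\qquad x_n\equiv n\kappa+t_1-b_1\,.
\]
Note that $t_1-b_1+b_i=t_i$ for $i=1,2$. Take the initial workload $x_n$, and let $(S,Y)$ equal $(\delta_n,\infty)$ or $(b_2+2,\eta)$ with equal probabilities. Call the customers of the second type \emph{long}.

Fix $i$, and let $N$ count the arrivals of the first type to queue $i$. Until the queue empties or a long customer joins, the workload at time $n\kappa+r$ equals
\[
X_n(r)\equiv t_1-b_1-r+\delta_nN(n\kappa+r)\,,\qquad r\geq-n\kappa\,.
\]
For fixed $r$, the mean of $\delta_nN(n\kappa+r)$ tends to $b_i$ and its variance tends to zero. Since $N$ is nondecreasing, $X_n(r)\to t_i-r$ uniformly on compact sets in probability. Moreover, $X_n(r)>\eta$ for all $r<t_1-b_1-\eta$. Therefore the first zero $\rho_n$ of $X_n$ tends to $t_i$ in probability. In addition, for each $\varepsilon>0$, the set $J_n\equiv\{r\leq\rho_n;\,X_n(r)\leq\eta\}$ satisfies
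\[
[t_i-\eta+\varepsilon,\,t_i-\varepsilon]\subseteq J_n\subseteq[t_i-\eta-\varepsilon,\,t_i+\varepsilon]
\]
with probability tending to one.

If no long customer arrives during $n\kappa+J_n$, then $\tau_{\lambda_i}=n\kappa+\rho_n$. Otherwise a long customer joins during the busy period, and $\tau_{\lambda_i}\geq x_n+b_2+2=n\kappa+t_2+2$. The long customers arrive independently of $N$, at the periodic rate $\lambda_i/2$. Consequently,
\[
\lim_{n\to\infty}\PP\{\tau_{\lambda_i}\leq n\kappa+t_2+1\}=\exp\left\{-\frac12\int_{t_i-\eta}^{t_i}\lambda_i(r)\dd r\right\}.
\]
Thus $\lambda_1\preceq\lambda_2$ implies that $\int_{t_1-\eta}^{t_1}\lambda_1(r)\dd r\leq\int_{t_2-\eta}^{t_2}\lambda_2(r)\dd r$. Dividing by $\eta$ and letting $\eta\downarrow0$ gives $\lambda_1(t_1)\leq\lambda_2(t_2)$ whenever each $t_i$ is a Lebesgue point of $\lambda_i$. By periodicity the restriction $t_1<t_2$ is immaterial, so $\operatorname{ess\,sup}\lambda_1\leq\operatorname{ess\,inf}\lambda_2$. $\blacksquare$

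\section{Discussion and open problems}\label{sec: discussion}
\subsection{A single non-periodic pair}\label{subsec: single pair}
The relation $\preceq$ is not invariant under multiplication of both rates by a constant. Let $\lambda_i=c_i\one_{[0,1]}$ with $0<c_1<c_2$. This pair is not separated, and yet
\[
\lambda_1\preceq\lambda_2\quad\Longleftrightarrow\quad c_1e^{-c_1}\leq c_2e^{-c_2}\,.
\]
To see this, condition on the total number of arrivals. For $u\geq x$ we get $\PP\{\tau_{\lambda_i}>u\}=\sum_{n\geq1}p_nc_i^ne^{-c_i}/n!$, where $p_n\geq0$ does not depend on $i$. The condition on the right orders these series term by term. Conversely, take $x=1$, and let $(S,Y)$ equal $(2,\varepsilon)$ with probability $\varepsilon$ and $(1,1)$ otherwise. At most one customer joins, and
\[
\PP\{\tau_{\lambda_i}>2\}=\varepsilon\left(1-e^{-c_i\varepsilon}\right)e^{-c_i(1-\varepsilon)^2}\sim\varepsilon^2c_ie^{-c_i}\quad\text{as }\varepsilon\downarrow0\,.
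\]
A criterion for one non-periodic pair must therefore involve the sizes of the rates as well as their shapes. We do not have such a criterion in general.

\subsection{Multi-server queues}
Section 6.5 of \cite{BJ} asks for an extension to several servers. If the busy period is understood to last until all servers are idle, then the extension is false, even for a constant upper rate and deterministic marks. Take two servers, one of them initially idle and the other with one unit of work. Let $(S,Y)=(1,1/10)$, $\lambda_h=4$ and $\lambda=4\cdot\one_{[1/2,\infty)}$.

Under $\lambda$, the system empties by time $5/4$ exactly when nobody arrives during $[1/2,1]$. This has probability $e^{-2}<0.14$. Under $\lambda_h$, it does so whenever the first arrival occurs at a time $r\leq1/4$ and nobody arrives during $[9/10,1+r]$, since all arrivals in $(r,9/10)$ balk. This has probability
\[
\int_0^{1/4}4e^{-4r}e^{-4(r+1/10)}\dd r=\tfrac12e^{-2/5}\left(1-e^{-2}\right)>0.28\,.
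\]
It would be of interest to find the service-patience laws for which a multi-server comparison does hold.

\end{document}
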